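# Utility maximization up to an arbitrary random time: BSDEs with singular hazard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quadratic BSDE attached to exponential utility maximization up to a default time. Jeanblanc, Mastrolia, Possamaï and Réveillac solved it under immersion and integrability conditions on the default intensity. When default is certain before maturity, they also required the payment at default to be an Itô process satisfying a sign condition. We prove existence and uniqueness for every random time and every bounded claim. We show that the BSDE of the portfolio problem has a bounded solution for all constraints if and only if the information drift of the default time is in BMO. Finally, we settle the conjecture of these authors on the associated singular Brownian BSDE. It is false, even for continuous payments, and we give a necessary and sufficient condition for each of its assertions.

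**Key words:** quadratic BSDEs, singular coefficients, progressive enlargement of filtration, default risk.

**AMS subject classification:** Primary 60H10, 91G40; Secondary 60G44, 91G10, 93E20.

## 1 Introduction

An investment may end before its planned maturity $T$ because of an event that prices do not announce, such as the death of the investor or the default of a counterparty. In some applications this event is certain to occur before $T$. If $\tau$ is its date, an investor with risk aversion $\alpha>0$, wealth $X^p$ and liability $\xi$ solves
$$V(x)=\sup_{p\in\mathcal A}\mathbb E\big[-\exp\big(-\alpha(X^p_{T\wedge\tau}-\xi)\big)\big].\tag{1.1}$$

Problems with a random horizon were treated by duality in [BP, BEJM]. To describe the value and the optimal strategy, one can follow [RE, HIM] and use a backward stochastic differential equation (BSDE). When $\tau$ has an intensity $\lambda$, the method of [KLN] reduces this BSDE to a Brownian one. For (1.1) it reads
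$$dy_t=\Big(g(t,y_t,z_t)+\lambda_t\frac{1-e^{\alpha(\xi^a_t-y_t)}}{\alpha}\Big)dt+z_t\cdot dW_t,\tag{1.2}$$
where $g$ is quadratic in $z$ and $\xi^a_t$ is the payment due if default occurs at time $t$. If $\tau<T$ almost surely, then $\int_0^T\lambda_t\,dt=\infty$ and (1.2) is singular at $T$. Such equations were introduced in [JR].

The closest work to ours is that of Jeanblanc, Mastrolia, Possamaï and Réveillac [JMPR]. Their main result, Theorem 4.17, gives a unique bounded solution of the BSDE with random horizon under three hypotheses:

- $\tau$ has a conditional density and immersion holds (their (H1));
- $\lambda$ satisfies a BMO-type bound, either on $[0,T]$ (their (H2)) or on every $[0,t]$ with $t<T$ (their (H2'));
- in the singular case (H2'), $d\xi^a=b\,dt+\gamma\cdot dW$ with $b,\gamma$ bounded and $g(t,\xi^a_t,\gamma_t)\ge b_t$ (their Assumption 4.13).

They conjecture that without the third hypothesis, and if $g(t,0,0)\ge0$, equation (1.2) still has a unique bounded solution with terminal value $\xi^a_{T-}$ and BMO martingale part. In Remark 2.1 they also raise the question of dispensing with immersion.

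Later work goes in other directions. Di Tella [DT] allows more general reference filtrations, under immersion. Dumitrescu, Quenez and Sulem [DQS] allow unbounded intensities for drivers that are $\sqrt\lambda$-Lipschitz in the jump variable, which excludes (1.2). Aksamit, Li and Rutkowski [ALR] drop immersion, but their Azéma supermartingale is positive or vanishes only by a jump, which excludes the singular case. Gennaro and Mastrolia [GM] treat second order equations and leave singular drivers open.

The goal of this paper is to remove all three hypotheses and to decide the conjecture. Our results are the following.

1. The BSDE with random horizon has a unique bounded solution for **every random time and every bounded claim** (Theorem 4.8).
2. Without immersion, the equation can also be written against the original Brownian motion. We classify all its bounded solutions and determine exactly when there is only one (Theorem 4.9).
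3. Problem (1.1) is solved whenever the information drift of $\tau$ is in BMO. This condition is necessary for the unconstrained BSDE to have a bounded solution (Theorem 3.2).
4. In the conjecture, uniqueness and convergence to $\xi^a_{T-}$ always hold. The integrability of the driver and the BMO property can both fail. Each is equivalent to an explicit condition that does not involve $g$ (Theorem 4.10). For $\lambda_t=1/(T-t)$, the sharp conditions on the modulus of continuity of $\xi^a$ at $T$ are the Dini and square-Dini conditions (Proposition 5.2).

We do not consider unbounded claims or unbounded solutions.

Several tools are borrowed. The reduction to the Brownian filtration follows [KLN, CS, ALR]. The BMO linearization is that of [HIM] and [JMPR, Lemma 4.9]. The exponential transformation comes from [Ko] and the localization from [BH2]. The discounting estimate at the singular time adapts an argument for infinite horizon BSDEs [BH1, BC].

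Section 2 sets up the model. Section 3 links (1.1) to a BSDE, which is analyzed in Section 4. Section 5 contains the counterexamples.

**Notations.** Processes are indexed by $[0,T]$, $\int_s^t$ means $\int_{(s,t]}$, and $\mathcal E$ is the stochastic exponential. The constant $C$ may change from line to line. An inequality between differentials means that the difference of the two processes is monotone.

## 2 Preliminaries

### 2.1 The utility maximization problem

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $\mathbb F$. The interest rate is zero. As in [HIM, JMPR], a strategy $p$ is the vector of amounts invested multiplied by the volatility, so that
$$X^p_t=x+\int_0^tp_s\cdot(dW_s+\theta_s\,ds),$$
with $\theta$ bounded and $\mathbb F$-predictable. A *constraint* is an $\mathbb F$-predictable process $\mathcal C$ of closed subsets of $\mathbb R^d$ containing $0$.

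The horizon $\tau$ is **any** random variable with values in $(0,\infty]$. A *claim* is a random variable
$$\xi=\xi^b\mathbf 1_{T<\tau}+\xi^a_\tau\mathbf 1_{\tau\le T},\tag{2.1}$$
where $\xi^b$ is $\mathcal F_T$-measurable, $\xi^a$ is $\mathbb F$-predictable, and both are bounded by some $K_0$. Under (H1), every bounded liability known at time $T\wedge\tau$ is a claim [JMPR, Lemma 3.1]. In general (2.1) is no restriction for (1.1). Indeed, $X^p_{T\wedge\tau}$ is measurable for the $\sigma$-field $\mathcal H$ generated by the claims, so any bounded liability $\xi$ may be replaced by $\alpha^{-1}\log\mathbb E[e^{\alpha\xi}|\mathcal H]$.

### 2.2 Enlargement of filtration

Let $H_t=\mathbf 1_{\tau\le t}$ and let $\mathbb G$ be the progressive enlargement of $\mathbb F$ by $\tau$. The Azéma supermartingale $G_t=\mathbb P(\tau>t|\mathcal F_t)$ decomposes as $G=m-A$. Here $A$ is the dual predictable projection of $H$, and $m$ is a continuous BMO martingale. Recall that $\mathbb F$-optional processes are predictable. For $n\ge2$ set
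$$\zeta_n=T\wedge\inf\{t:G_t\le1/n\},\qquad\zeta=\lim_n\zeta_n,\qquad I=\bigcup_n[0,\zeta_n]=\{G_->0\}.$$
On $I$, define the *information drift* $\mu$ and the *hazard process* $\Lambda$ by
$$dm=G_-\,\mu\cdot dW,\qquad d\Lambda=dA/G_-.$$
Then $\int_0^{\zeta_n}|\mu|^2ds<\infty$, $0\le\Delta\Lambda\le1$, and on $I$
$$G=LD,\qquad L=\mathcal E\Big(\int\mu\cdot dW\Big),\qquad D=\mathcal E(-\Lambda).$$
Outside $I$ we put $\mu=0$, $\Lambda_t=\lim_n\Lambda_{t\wedge\zeta_n}$ and $D_t=\lim_nD_{t\wedge\zeta_n}$. The following facts hold for every random time [Je, AJ].

**(P1)** $G$ is the optional projection of $\mathbf 1_{[0,\tau)}$, and $G_-$ is the predictable projection of $\mathbf 1_{[0,\tau]}$. Hence $[0,\tau)\subset\{G>0\}$ and $[0,T\wedge\tau]\subset I$. Moreover, an $\mathbb F$-predictable property that holds on $[0,\tau)$ holds on $\{G>0\}$, and one that holds on $[0,\tau]$ holds on $I$.

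**(P2)** Every $\mathbb G$-predictable process agrees on $[0,\tau]$ with an $\mathbb F$-predictable one.

**(P3)** The processes $M=H-\Lambda_{\cdot\wedge\tau}$ and $\widetilde W=W_{\cdot\wedge\tau}-\int_0^{\cdot\wedge\tau}\mu_s\,ds$ are $\mathbb G$-martingales. The second is a Brownian motion stopped at $\tau$, and $\langle M\rangle=\int_0^{\cdot\wedge\tau}(1-\Delta\Lambda)\,d\Lambda$.

In particular, however singular $\Lambda$ may be,
$$\mathbb E[\Lambda_{T\wedge\tau}-\Lambda_{t\wedge\tau}\,|\,\mathcal G_t]\le1.\tag{2.2}$$
Under immersion $\mu=0$, $G=D$ and $\widetilde W=W_{\cdot\wedge\tau}$.

We also need, for $k\ge2$,
$$\sigma_k=\zeta\wedge\inf\{t:D_t\le1/k\},\qquad J=\bigcup_k[0,\sigma_k],\qquad\Omega_*=\{G_T=0<D_T\}.$$
Since $dD=-D_-d\Lambda$, we have $\Lambda_{\sigma_k}\le k$. The interval $J$ equals $I$ outside $\Omega_*$. On $\Omega_*$ we have $I=[0,\zeta)$, $J=[0,\zeta]$, and $\Lambda$ is continuous at $\zeta$.

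The next lemma is essentially known (compare [Kar, CY]).

**Lemma 2.1.** *We have $\mathbb E\int_0^{T\wedge\tau}|\mu_s|^2ds\le2$. The $\mathbb G$-local martingale $1/L_{\cdot\wedge\tau}=\mathcal E(-\int\mu\cdot d\widetilde W)$ is a martingale if and only if $\mathbb P(\Omega_*)=0$.*

*Proof.* The function $x\log x$ is convex and nonpositive on $[0,1]$, with derivative at most $1$. Itô's formula for $G\log G$ therefore gives $\frac12\mathbb E\int_0^{\zeta_n}G_-|\mu|^2ds\le\mathbb E[A_T]\le1$, and (P1) yields the first claim. Since $dA=-L\,dD$ on $I$,
$$\mathbb E[1/L_{T\wedge\tau}]=\mathbb E\big[1-D_T+D_T\mathbf 1_{G_T>0}\big]=1-\mathbb E[D_T\mathbf 1_{\Omega_*}].\qquad\square$$

We write $Z\in\mathrm{BMO}(\mathbb F)$ if $\mathbb E[\int_t^T|Z_s|^2ds\,|\,\mathcal F_t]$ is bounded uniformly in $t$, and we define $\mathrm{BMO}(\mathbb G)$ likewise. The bound then holds at stopping times too. We write $Z\in\mathrm{BMO}_\tau$ if $Z\mathbf 1_{[0,\tau]}\in\mathrm{BMO}(\mathbb G)$. As in [JMPR], $\mathcal A$ is the set of $\mathbb G$-predictable $p\in\mathrm{BMO}_\tau$ with values in $\mathcal C$.

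We use two classical results, valid in either filtration.

**(B1)** [ISS] If a martingale $N$ has bounded jumps, $\Delta N\ge-1+\varepsilon$ for some $\varepsilon>0$, and $\langle N\rangle_T-\langle N\rangle_t$ has bounded conditional expectations, then $\mathcal E(N)$ is a uniformly integrable martingale.

**(B2)** [Kaz, Chapter 3] Let $N$ be a continuous BMO martingale and $d\mathbb Q=\mathcal E(N)_T\,d\mathbb P$. There are $q<\infty$ and $C$, depending only on a bound for the BMO norm, such that
$$\mathbb E^{\mathbb Q}\big[|X|\,\big|\,\mathcal F_\rho\big]\le C\,\mathbb E\big[|X|^q\,\big|\,\mathcal F_\rho\big]^{1/q}$$
for all stopping times $\rho$. By the energy inequalities, BMO integrands remain BMO under $\mathbb Q$.

## 3 Exponential utility function

The hazard process may jump, so we first extend the nonlinearity of (1.2). For $u\in\mathbb R$ and $\delta\in(0,1]$ let
$$h(u,\delta)=-\frac{\log(1-\delta+\delta e^{\alpha u})}{\alpha\delta},\qquad h(u,0)=\frac{1-e^{\alpha u}}\alpha.$$
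For $\delta\in[0,1]$ let $\upsilon(u,\delta)=(e^{\alpha u}-1)/(1-\delta+\delta e^{\alpha u})$. Then $h(0,\delta)=0$ and
$$h(u,\delta)\le-u,\qquad-\partial_uh(u,\delta)=\frac{e^{\alpha u}}{1-\delta+\delta e^{\alpha u}}=1+(1-\delta)\upsilon(u,\delta).\tag{3.1}$$

For an $\mathbb F$-predictable driver $g$, the BSDE with random horizon is
$$Y_t=\xi-\int_{t\wedge\tau}^{T\wedge\tau}Z_s\cdot d\widetilde W_s-\int_{t\wedge\tau}^{T\wedge\tau}U_s\,dH_s-\int_{t\wedge\tau}^{T\wedge\tau}g(s,Y_s,Z_s)\,ds-\int_{t\wedge\tau}^{T\wedge\tau}h(U_s,\Delta\Lambda_s)\,d\Lambda_s.\tag{3.2}$$
By (P2), a $\mathbb G$-predictable driver would not be more general. Under (H1), this is exactly the equation of [JMPR, Theorem 4.17].

**Definition 3.1.** A *bounded solution* of (3.2) is a triple $(Y,Z,U)$ satisfying (3.2) such that:

- $Y$ is bounded, càdlàg and $\mathbb G$-adapted;
- $Z$ and $U$ are $\mathbb G$-predictable and vanish after $\tau$, and $U=0$ on $\{\Delta\Lambda=1\}$;
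- $\int_0^{T\wedge\tau}(|Z|^2+|g|)\,ds+\int_0^{T\wedge\tau}|h|\,d\Lambda<\infty$ a.s.

We identify two processes $Z$ that agree $dt\otimes d\mathbb P$-a.e., and two processes $U$ that agree $d\Lambda\otimes d\mathbb P$-a.e. The condition on $\{\Delta\Lambda=1\}$ is only a normalization: default is certain there and $h(u,1)=-u$, so the two terms in $U$ cancel.

Put $\vartheta=\theta+\mu$. The driver of the portfolio problem is
$$f(t,z)=\max_{p\in\mathcal C_t}\Big\{p\cdot\vartheta_t-\frac\alpha2|p-z|^2\Big\}=-\frac\alpha2\operatorname{dist}^2\Big(z+\frac{\vartheta_t}\alpha,\mathcal C_t\Big)+z\cdot\vartheta_t+\frac{|\vartheta_t|^2}{2\alpha}.\tag{3.3}$$

**Theorem 3.2.** *For any random time $\tau$, the following are equivalent.*

*(i) $\mu\in\mathrm{BMO}_\tau$.*

*(ii) For every constraint and every claim, (3.2) with $g=f$ has a bounded solution.*

*(iii) For $\mathcal C=\mathbb R^d$ and some claim, (3.2) with $g=f$ has a bounded solution.*

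*In that case the solution is unique, $U$ is bounded and $Z\in\mathrm{BMO}_\tau$. Moreover $V(x)=-e^{-\alpha(x-Y_0)}$, and every predictable $p^*$ such that $p^*_t$ is a nearest point to $Z_t+\vartheta_t/\alpha$ in $\mathcal C_t$ is optimal.*

Condition (i) holds under immersion, whatever the hazard process. It also holds when $G$ is bounded away from zero, since $m$ is BMO.

*Proof of the last sentence of Theorem 3.2.* We take the other assertions for granted; they are proved in Section 4.3. For $p\in\mathcal A$ let
$$N^p=\alpha\int(Z-p)\cdot d\widetilde W+\int\upsilon(U,\Delta\Lambda)\,dM.$$
The definition of $h$ gives $\exp(\alpha\int U\,dH+\alpha\int h\,d\Lambda)=\mathcal E(\int\upsilon\,dM)$ up to $\tau$. Hence, for $t\le T\wedge\tau$,
$$e^{-\alpha(X^p_t-Y_t)}=e^{-\alpha(x-Y_0)}\,\mathcal E(N^p)_t\,\exp\Big(\alpha\int_0^t\Big(f(s,Z_s)-p_s\cdot\vartheta_s+\frac\alpha2|p_s-Z_s|^2\Big)ds\Big).$$
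Since $1+\Delta N^p=e^{\alpha\Delta Y}$, (2.2) and (B1) show that $\mathcal E(N^p)$ is a martingale. The last integrand is nonnegative, and it vanishes for $p=p^*$. A predictable choice of $p^*$ exists [HIM, Lemma 11], and it is admissible because $|p^*|\le2|Z+\vartheta/\alpha|$. Take expectations at $T\wedge\tau$ to conclude. $\square$

## 4 Analysis of the BSDE (3.2)

### 4.1 General results on BSDEs with random horizon

For an $\mathbb F$-predictable driver $g^b$, consider the Brownian equation
$$dy_t=g^b(t,y_t,z_t)\,dt+h(\xi^a_t-y_t,\Delta\Lambda_t)\,d\Lambda_t+z_t\cdot dW_t.\tag{4.1}$$
A *solution on* $[0,\sigma]$ is an $\mathbb F$-predictable pair for which the integrals exist and (4.1) holds, with $y$ càdlàg and bounded. A solution on $I$ (or $J$) is a solution on each $[0,\zeta_n]$ (or $[0,\sigma_k]$) with a common bound for $y$. Our terminal condition is
$$y_\zeta=\chi\ \text{ on }\{\zeta\in I\},\qquad\text{where }\chi=\xi^b\mathbf 1_{G_T>0}+\xi^a_\zeta\mathbf 1_{G_T=0}.\tag{4.2}$$
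The variable $\chi$ is $\mathcal F_\zeta$-measurable. If $\zeta\in I$, then either $G_T>0$ and $\zeta=T$, or $\Delta\Lambda_\zeta=1$. **No condition is imposed when $\zeta\notin I$**, in particular when the hazard explodes.

**Proposition 4.1.** *Let $g^b(t,y,z)=g(t,y,z)-z\cdot\mu_t$. The formulas*
$$Y_t=y_t\mathbf 1_{t<\tau}+\xi^a_\tau\mathbf 1_{t\ge\tau},\qquad Z_t=z_t\mathbf 1_{t\le\tau},\qquad U_t=(\xi^a_t-y_t)\mathbf 1_{t\le\tau}$$
*define a bijection from the solutions of (4.1)–(4.2) on $I$ onto the bounded solutions of (3.2). In particular $U$ is always bounded.*

*Proof.* Given $(y,z)$, we have $Y_t=y_{t\wedge\tau}+U_\tau H_t$. Also $[0,T\wedge\tau]\subset I$, and $G_T>0$ on $\{\tau>T\}$. Thus (3.2) follows from (P3). Injectivity follows from (P1) and (4.2).

Conversely, let $(Y,Z,U)$ be a bounded solution. Let $\hat y,z,u$ be $\mathbb F$-predictable and equal to $Y_-,Z,U$ on $[0,\tau]$. The predictable process
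$$\int_0^\cdot\big(|z|^2+|g(s,\hat y,z)|\big)ds+\int_0^\cdot|h(u,\Delta\Lambda)|\,d\Lambda$$
is finite on $[0,T\wedge\tau]$, hence on $I$ by (P1). So we may define on $I$
$$y=\hat y_0+\int_0^\cdot g^b(s,\hat y,z)\,ds+\int_0^\cdot h(u,\Delta\Lambda)\,d\Lambda+\int_0^\cdot z\cdot dW.$$
Then $Y_t=y_{t\wedge\tau}+u_\tau H_t$. By (P1), $y_-=\hat y$ on $I$, $|y|\le\|Y\|_\infty$ on $\{G>0\}$, $y_T=\xi^b$ on $\{G_T>0\}$, and $u=0$ on $\{\Delta\Lambda=1\}$.

Finally, $u_\tau=\xi^a_\tau-y_\tau$ on $\{\tau\le T\}$. These processes are predictable, so $u=\xi^a-y$ holds $dA\otimes d\mathbb P$-a.e. This gives (4.1). It also gives $y_\zeta=\xi^a_\zeta$ when $\Delta\Lambda_\zeta=1$, whence (4.2) and the boundedness of $y$ on $I$. $\square$

**Assumption 4.2.** Let $\beta\ge1$ be $\mathbb F$-predictable. A driver $g$ satisfies $(\mathrm A_\beta)$ if, for some $\ell\ge1$,
$$|g(t,0,0)|\le\beta_t^2,\qquad|g(t,y,z)-g(t,y',z')|\le\ell|y-y'|+\ell(\beta_t+|z|+|z'|)|z-z'|.$$
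It satisfies $(\mathrm A)$ if $\beta$ can be taken constant. We then enlarge $\ell$ so that $|g(t,0,0)|\le\ell$.

Condition (A) is Assumption 4.8 of [JMPR]. Under $(\mathrm A_\beta)$ we have $|g|\le C(\beta^2+|z|^2)$ for bounded $y$, and
$$g(t,y,z)-g(t,y',z')=a(y-y')+\eta\cdot(z-z'),\qquad|a|\le\ell,\quad|\eta|\le\ell(\beta+|z|+|z'|).\tag{4.3}$$

**Lemma 4.3.** *Let $(Y,Z,U)$ be a bounded solution of (3.2). Suppose that $g(s,Y_s,Z_s)+\frac\gamma2|Z_s|^2\ge b_s-b'_s$ up to $\tau$, with $\gamma>0$ and $b,b'\ge0$. Then*
$$\mathbb E\Big[\int_{t\wedge\tau}^{T\wedge\tau}b_s\,ds\,\Big|\,\mathcal G_t\Big]\le C+C\,\mathbb E\Big[\int_{t\wedge\tau}^{T\wedge\tau}b'_s\,ds\,\Big|\,\mathcal G_t\Big].$$

*Proof.* Up to $\tau$, Itô's formula gives
$$de^{\gamma Y}=\gamma e^{\gamma Y}\big((g+\tfrac\gamma2|Z|^2)\,dt+Z\cdot d\widetilde W\big)+dV.$$
Since $Y$ and $U$ are bounded, $|dV|\le C(dH+d\Lambda)$. Localize the stochastic integral and use (2.2). $\square$

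**Lemma 4.4.** *If $g$ satisfies $(\mathrm A_\beta)$ with $\beta\in\mathrm{BMO}_\tau$, then (3.2) has at most one bounded solution, and $Z\in\mathrm{BMO}_\tau$.*

*Proof.* For the BMO property, apply Lemma 4.3 with $\gamma$ large, $b=|Z|^2$ and $b'=C\beta^2$.

Let $(Y',Z',U')$ be a second solution. Put $u_r=U'+r(U-U')$, $\Upsilon=\int_0^1\upsilon(u_r,\Delta\Lambda)\,dr$ and $\kappa=1+(1-\Delta\Lambda)\Upsilon$. By (3.1) and (4.3), $X=Y-Y'$ satisfies, up to $\tau$,
$$dX=aX\,dt+(Z-Z')\cdot(d\widetilde W+\eta\,dt)+(U-U')(dH-\kappa\,d\Lambda),$$
with $\eta\in\mathrm{BMO}_\tau$. Let $N=-\int\eta\cdot d\widetilde W+\int\Upsilon\,dM$. Up to $\tau$,
$$1+\Delta N=\int_0^1\frac{e^{\alpha u_r\Delta H}}{1-\Delta\Lambda+\Delta\Lambda\,e^{\alpha u_r}}\,dr,$$
which is bounded above and away from zero. By (2.2) and (B1), $\mathcal E(N)_T$ is the density of an equivalent probability $\mathbb Q$. By Girsanov's theorem and (P3), the last two terms of $dX$ are $\mathbb Q$-local martingales. Thus $e^{-\int_0^{\cdot\wedge\tau}a\,ds}X$ is a bounded $\mathbb Q$-martingale with terminal value $0$. Hence $Y=Y'$, and Proposition 4.1 identifies the other components. $\square$

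### 4.2 Existence results for Brownian BSDEs

In this subsection $g^b$ satisfies $(\mathrm A_\beta)$, with no global integrability of $\beta$. An $\mathbb F$-stopping time $\sigma$ is *$k$-regular* if $\sigma\le\sigma_k$ and $\int_0^\sigma\beta^2ds\le k$.

**Lemma 4.5.** *Let $\sigma$ be $k$-regular. Let $(y,z)$ and $(y',z')$ solve (4.1) on $[0,\sigma]$, with $|y|,|y'|\le K$ and $K\ge K_0$. Put $c=e^{-2\alpha K}$.*

*(i) The $\mathrm{BMO}(\mathbb F)$ norm of $z\mathbf 1_{[0,\sigma]}$ is bounded in terms of $k,K,\alpha,\ell$.*

*(ii) There is $\eta$, with $\mathrm{BMO}(\mathbb F)$ norm bounded in the same terms, such that for $d\mathbb Q=\mathcal E(-\int\eta\cdot dW)_\sigma\,d\mathbb P$ and every stopping time $\rho\le\sigma$,*
$$(y_\rho-y'_\rho)^\pm\le e^{\ell T}\,\mathbb E^{\mathbb Q}\big[(D_\sigma/D_\rho)^c\,(y_\sigma-y'_\sigma)^\pm\,\big|\,\mathcal F_\rho\big],$$
*with the convention $0/0=1$.*

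*Proof.* For (i), apply Itô's formula to $e^{\gamma y}$ with $\gamma$ large, as in Lemma 4.3, and use $\Lambda_\sigma\le k$ and $\int_0^\sigma\beta^2ds\le k$.

For (ii), let $X=y-y'$ and take $a,\eta$ from (4.3). Then
$$dX=aX\,dt+\kappa X\,d\Lambda+(z-z')\cdot(dW+\eta\,dt),$$
where $\kappa$ is an average of $-\partial_uh(u,\Delta\Lambda)$ over values $|u|\le2K$. By (3.1), $\kappa\ge c$. With $\delta=\Delta\Lambda$, we also have
$$0\le1-\kappa\delta\le\frac{1-\delta}{1-\delta+c\delta}\le(1-\delta)^c,$$
the last step by the weighted arithmetic–geometric mean inequality.

If $D_\rho=0$, then $\rho=\sigma$ and there is nothing to prove. Otherwise set $\Gamma=e^{-\int_\rho^\cdot a\,ds}\,\mathcal E(-\int_\rho^\cdot\kappa\,d\Lambda)$. Then $0\le\Gamma_\sigma\le e^{\ell T}(D_\sigma/D_\rho)^c$, and
$$d(\Gamma X)=\Gamma_-dX+X\,d\Gamma=\Gamma_-(z-z')\cdot(dW+\eta\,dt).$$
So $\Gamma X$ is a bounded $\mathbb Q$-martingale on $[\rho,\sigma]$, which proves (ii). $\square$

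For $K\ge K_0$ put $\bar y_t=(K+1)e^{\ell(T-t)}-1$.

**Lemma 4.6.** *Suppose $g^b(t,0,0)\ge-\ell$. Let $\sigma$ be $k$-regular, and let $\chi'\le\bar y_\sigma$ be bounded and $\mathcal F_\sigma$-measurable. Then (4.1) has a solution on $[0,\sigma]$ with $y_\sigma=\chi'$ and $y\le\bar y$. If also $g^b(t,0,0)\le\ell$ and $\chi'\ge-\bar y_\sigma$, then $y\ge-\bar y$.*

*Proof.* **Step 1: barriers.** Under the additional hypotheses put $\underline y=-\bar y$. Otherwise put
$$\underline y_t=-e^{\ell(T-t)}\Big(K+\|\chi'\|_\infty+k-\int_0^t\beta_s^2\,ds\Big).$$
In both cases, on $[0,\sigma]$,
$$\underline y\le\xi^a\le\bar y,\qquad\underline y_\sigma\le\chi'\le\bar y_\sigma,\qquad\frac{d\bar y}{dt}\le g^b(t,\bar y,0),\qquad\frac{d\underline y}{dt}\ge g^b(t,\underline y,0).\tag{4.4}$$

**Step 2: an equation without $\Lambda$.** Let $B=-\int_0^\cdot e^{\alpha\xi^a}dD$, which is bounded. For $v>0$ let
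$$F(t,v,w)=\alpha v\,g^b\Big(t,\frac{\log v}\alpha,\frac w{\alpha v}\Big)+\frac{|w|^2}{2v}.$$
Let $\Pi_t$ be the projection onto $[e^{\alpha\underline y_t},e^{\alpha\bar y_t}]$. Consider
$$N_t=D_\sigma e^{\alpha\chi'}+B_\sigma-\int_t^T\mathbf 1_{s<\sigma}D_s\,F\Big(s,\Pi_s\Big(\frac{N_s-B_s}{D_s}\Big),\frac{\nu_s}{D_s}\Big)ds-\int_t^T\nu_s\cdot dW_s.$$
Since $D>1/k$ before $\sigma$, the driver is continuous in $(N,\nu)$ and bounded by $C(\beta_s^2\mathbf 1_{s<\sigma}+|\nu|^2)$.

We use the following form of Kobylanski's theorem [Ko], given in [Mo]; see also [BE]. *A Brownian BSDE with bounded terminal value and continuous driver bounded by $b_s+C|\nu|^2$, where $\int_0^Tb_s\,ds$ is bounded, has a solution with bounded first component.*

Let $(N,\nu)$ be such a solution. Then $N$ is constant after $\sigma$, and Itô's formula for $e^{\gamma N}$ shows that $\nu\in\mathrm{BMO}(\mathbb F)$.

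**Step 3: the projection is inactive.** Put $\bar N=De^{\alpha\bar y}+B$. By (4.4),
$$d\bar N=\alpha De^{\alpha\bar y}\,d\bar y+(e^{\alpha\bar y}-e^{\alpha\xi^a})\,dD\le DF(t,e^{\alpha\bar y},0)\,dt.$$
The process $\Xi=N-\bar N$ satisfies $\Xi_\sigma\le0$. Where $\Xi>0$, the projection equals $e^{\alpha\bar y}$. The Tanaka–Meyer formula and $(\mathrm A_\beta)$ therefore give
$$d\Xi^+\ge\mathbf 1_{\Xi_->0}\big(\nu\cdot dW-C(\beta+|\nu|)|\nu|\,dt\big).$$
After a change of measure with BMO kernel, $\Xi^+$ is a bounded submartingale vanishing at $\sigma$. So $N\le\bar N$. The same argument gives $N\ge De^{\alpha\underline y}+B$.

**Step 4: back to $y$.** Put $v=(N-B)/D$ and $w=\nu/D$ on $[0,\sigma)$, and $v_\sigma=e^{\alpha\chi'}$. Then $N=Dv+B$ on $[0,\sigma]$, and integration by parts gives
$$dv=F(t,v,w)\,dt+(v-e^{\alpha\xi^a})\,d\Lambda+w\cdot dW.$$
In particular $v_-=(1-\Delta\Lambda)v+\Delta\Lambda\,e^{\alpha\xi^a}$. By Itô's formula, $y=\alpha^{-1}\log v$ and $z=w/(\alpha v)$ solve (4.1). $\square$

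**Proposition 4.7.** *Suppose $g^b(t,0,0)\ge-\ell$. Let $(\rho_n)$ be nondecreasing, with $\rho_n$ $n$-regular. Let $\chi'$ be $\mathcal F_\zeta$-measurable with $|\chi'|\le K$. Let $y^n$ be the solution on $[0,\rho_n]$ with terminal value $\chi'\mathbf 1_{\rho_n=\zeta}+\bar y_{\rho_n}\mathbf 1_{\rho_n<\zeta}$.*

*Assume that the $y^n$ have a common lower bound; this is the case if $g^b(t,0,0)\le\ell$. Then they decrease to a bounded process $y$ which, for some $z$, solves (4.1) on every $[0,\rho_n]$. Moreover $y_\zeta=\chi'$ on $\bigcup_n\{\rho_n=\zeta\}$.*

*Proof.* By Lemma 4.6, $y^{n+1}_{\rho_n}\le y^n_{\rho_n}$. Lemma 4.5 then gives $y^{n+1}\le y^n$ on $[0,\rho_n]$. Let $y$ be the limit.

Fix $k$, and let $\tilde y$ be the solution on $[0,\rho_k]$ with terminal value $y_{\rho_k}$. By Lemma 4.5 and (B2), there are $C$ and $q$, independent of $n\ge k$, such that for every stopping time $\rho\le\rho_k$,
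$$|y^n_\rho-\tilde y_\rho|\le C\,\mathbb E\big[|y^n_{\rho_k}-y_{\rho_k}|^q\,\big|\,\mathcal F_\rho\big]^{1/q}\longrightarrow0.$$
By the section theorem, $y=\tilde y$ on $[0,\rho_k]$. The corresponding integrands are determined by $y$, so they are consistent in $k$. The terminal condition is inherited from the $y^n$. $\square$

### 4.3 Existence and uniqueness theorems

**Theorem 4.8.** *Let $\tau$ be any random time and $\xi$ any claim, and let $g$ satisfy (A). Then (3.2) has a unique bounded solution. The process $U$ is bounded, and*
$$\int_0^\cdot Z_s\cdot d\widetilde W_s+\int_0^\cdot(e^{\alpha U_s}-1)\,dM_s$$
*is a BMO martingale in $\mathbb G$. Moreover $\mathbb E\big[\int_0^{T\wedge\tau}|g|\,ds+\int_0^{T\wedge\tau}|h|\,d\Lambda\big]<\infty$.*

*Proof.* The driver $g^b=g-z\cdot\mu$ satisfies $(\mathrm A_\beta)$ with $\beta=C+|\mu|$, and $|g^b(t,0,0)|\le\ell$. Set
$$\rho_n=\sigma_n\wedge\zeta_n\wedge\inf\Big\{t:\int_0^t\beta_s^2\,ds\ge n\Big\}.\tag{4.5}$$
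For each $j$ we have $D_{\zeta_j-}>0$ and $\int_0^{\zeta_j}\beta^2ds<\infty$. Hence, almost surely, $\rho_n\ge\zeta_j$ for large $n$. Proposition 4.7 with $\chi'=\chi$ therefore gives a solution of (4.1)–(4.2) on $I$, and Proposition 4.1 gives a bounded solution of (3.2).

Lemma 4.4, applied to $g$, gives uniqueness and $Z\in\mathrm{BMO}_\tau$. The remaining assertions follow from the boundedness of $U$ and (2.2). $\square$

Under (H1), this contains [JMPR, Theorem 4.17], without (H2), (H2') or their Assumption 4.13. Without immersion there is a second natural reading of their equation, in which the stochastic integral is taken against $W$.

**Theorem 4.9.** *Under the assumptions of Theorem 4.8, replace $d\widetilde W$ by $dW$ in (3.2). For every bounded $\mathcal F_\zeta$-measurable $\chi_*$, there is exactly one bounded solution whose pre-default part satisfies $y_{\zeta-}=\chi_*$ on $\Omega_*$. Every bounded solution is of this form and satisfies $\mathbb E\int_0^T|Z_s|^2ds<\infty$.*

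*In particular, a bounded solution always exists. It is unique if and only if $\mathbb P(\Omega_*)=0$, that is, if and only if $1/L_{\cdot\wedge\tau}$ is a martingale.*

*Proof.* The new equation is (3.2) with driver $g+z\cdot\mu$. So Proposition 4.1 applies with $g^b=g$. Here $\beta$ is constant, and $\sigma_k$ is $k$-regular for large $k$.

Let $(y,z)$ be a solution on $I$. Lemma 4.5(i) on $[0,\sigma_k\wedge\zeta_n]$, with $n\to\infty$, shows that $\int_0^{\sigma_k}|z|^2ds<\infty$. On $\Omega_*$ we have $\sigma_k=\zeta$ for large $k$, so all the integrals in (4.1) converge at $\zeta$. Thus $(y,z)$ extends uniquely to a solution on $J$, and $y_\zeta=y_{\zeta-}$ on $\Omega_*$.

Put $\chi'=\chi_*$ on $\Omega_*$ and $\chi'=\chi$ elsewhere. Proposition 4.7 with $\rho_n=\sigma_n$ gives a solution on $J$ with $y_\zeta=\chi'$ on $\{\zeta\in J\}$.

Let $y$ and $y'$ be two such solutions, bounded by $K$. At time $\sigma_k$, either $\sigma_k=\zeta$ and they agree, or $D_{\sigma_k}\le1/k$. By Lemma 4.5(ii),
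$$D_\rho^c\,|y_\rho-y'_\rho|\le2Ke^{\ell T}k^{-c}\qquad\text{for }\rho\le\sigma_k.$$
Take $\rho=t\wedge\sigma_j$ and let $k\to\infty$. This gives $y=y'$.

Square integrability follows from Lemma 4.3, with $b=|Z|^2$ and $b'=C(1+|\mu|^2)$, and from Lemma 2.1. The last equivalence is also in Lemma 2.1. $\square$

*End of the proof of Theorem 3.2.* Assume (i). Both $f$ and $f-z\cdot\mu$ satisfy $(\mathrm A_\beta)$ with $\beta=C(1+|\mu|)\in\mathrm{BMO}_\tau$, and $f(t,0)\ge0$. Lemma 4.4 gives uniqueness and $Z\in\mathrm{BMO}_\tau$.

For existence, we use Proposition 4.7 with (4.5) and $\chi'=\chi$. We only need a common lower bound for the $y^n$. Set
$$Y^n_t=y^n_{t\wedge\rho_n\wedge\tau}+(\xi^a_\tau-y^n_\tau)H_{t\wedge\rho_n}.$$
This process is bounded, and $Y^n_T\ge-K_0$. By (3.1) and (3.3), up to $\rho_n\wedge\tau$,
$$dY^n\le z^n\cdot(d\widetilde W+\vartheta\,dt)+(\xi^a-y^n)\,dM+\frac{|\vartheta|^2}{2\alpha}\,dt.$$
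The first two terms are local martingales under $d\mathbb Q=\mathcal E(-\int\vartheta\cdot d\widetilde W)_T\,d\mathbb P$. Hence, by (B2),
$$Y^n_t\ge-K_0-\frac1{2\alpha}\mathbb E^{\mathbb Q}\Big[\int_{t\wedge\tau}^{T\wedge\tau}|\vartheta_s|^2ds\,\Big|\,\mathcal G_t\Big]\ge-C,$$
with $C$ independent of $n$. By (P1), $y^n\ge-C$ on $[0,\rho_n]\cap\{G>0\}$. The only other possible point of $[0,\rho_n]$ is $\zeta$, where $y^n=\chi$. This proves (ii).

Clearly (ii) implies (iii). If $\mathcal C=\mathbb R^d$, then
$$f(t,z)+\alpha|z|^2=z\cdot\vartheta_t+\frac{|\vartheta_t|^2}{2\alpha}+\alpha|z|^2\ge\frac{|\vartheta_t|^2}{4\alpha}.$$
So (iii) and Lemma 4.3, with $\gamma=2\alpha$ and $b'=0$, give $\vartheta\in\mathrm{BMO}_\tau$. This is (i). $\square$

When $\mu$ is bounded, the condition $0\in\mathcal C$ can be weakened to the boundedness of $\operatorname{dist}(0,\mathcal C)$. Indeed $f$ then satisfies (A), and Theorem 4.8 applies directly.

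### 4.4 The Brownian BSDE at the singular time

We now work in the setting of the conjecture. Assume (H1), and assume that $\Lambda_t=\int_0^t\lambda_s\,ds<\infty$ for $t<T$. This covers both (H2) and (H2'). Then $\mu=0$, $G=D=e^{-\Lambda}$, $\zeta=T$ and $I=J$. Write $h(u)=h(u,0)$.

Let $g$ satisfy (A). By Theorem 4.8 and Proposition 4.1, (1.2) has a unique bounded solution $(y,z)$ on $I\supset[0,T)$ with $y_T=\xi^b$ on $\{\Lambda_T<\infty\}$.

Take $\xi^b=\xi^a_{T-}$. Any solution as in the conjecture must then equal $(y,z)$, so the uniqueness assertion is true. With the notion of solution in [JMPR, (4.5)], the existence assertion amounts to the following three properties.

- **(C1)** $y_t\to\xi^a_{T-}$ a.s. as $t\uparrow T$.
- **(C2)** $z\in\mathrm{BMO}(\mathbb G)$. By immersion, this is the same as $z\in\mathrm{BMO}(\mathbb F)$.
- **(C3)** $\mathbb E\int_0^T|g(t,y_t,z_t)+\lambda_th(\xi^a_t-y_t)|\,dt<\infty$.

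All three are governed by the explicit process
$$r_t=\mathbb E\Big[e^{-(\Lambda_T-\Lambda_t)}e^{\alpha\xi^b}+\int_t^Te^{-(\Lambda_s-\Lambda_t)}e^{\alpha\xi^a_s}\,d\Lambda_s\,\Big|\,\mathcal F_t\Big].$$
It takes values in $[e^{-\alpha K_0},e^{\alpha K_0}]$. By martingale representation, there is $w$ such that
$$dr=(r-e^{\alpha\xi^a})\,d\Lambda+w\cdot dW\qquad\text{on }I.$$
By a *decomposition* of $\xi^a$ we mean an identity $\xi^a=S+R$, where $S=S_0+V+\int z^S\cdot dW$ is a bounded continuous semimartingale on $[0,T]$ with finite variation part $V$.

**Theorem 4.10.** *For every claim and every $g$ satisfying (A), the following hold.*

*(i) Almost surely, $y_{T-}$ exists if and only if $r_{T-}$ exists, and then $y_{T-}=\alpha^{-1}\log r_{T-}$. If $\xi^a_{T-}$ exists and $\xi^b=\xi^a_{T-}$, then (C1) holds.*

*(ii) Almost surely, $\int_0^T|z|^2dt<\infty$ if and only if $\int_0^T|w|^2dt<\infty$. Property (C2) holds if and only if $w\in\mathrm{BMO}(\mathbb F)$.*

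*(iii) Property (C3) holds if and only if $\mathbb E\int_0^T|r-e^{\alpha\xi^a}|\,d\Lambda<\infty$. This holds if and only if $\xi^a$ has a decomposition with*
$$\mathbb E\Big[\int_0^T|dV|+\int_0^T|R|\,d\Lambda\Big]<\infty.$$

*(iv) Property (C2) holds if $\xi^a$ has a decomposition for which $\mathbb E[\int_t^T|dV|+\int_t^TR^2d\Lambda\,|\,\mathcal F_t]$ is bounded.*

*Proof.* The pair $y^0=\alpha^{-1}\log r$, $z^0=w/(\alpha r)$ is the solution for the driver $g^0=-\frac\alpha2|z|^2$, which satisfies (A).

**Step 1: a perturbation inequality.** Let $S$ and $\tilde\xi$ be bounded, with $S$ continuous and
$$dS=h(\tilde\xi-S)\,d\Lambda+dV+z^S\cdot dW\qquad\text{on }I.$$
Put $X=y-S$ and $R=\xi^a-\tilde\xi$. Then
$$dX=g\,dt-dV+\kappa(X-R)\,d\Lambda+(z-z^S)\cdot dW,\tag{4.6}$$
where $\kappa$ is bounded above and away from zero. Also $|g|\le C_0(1+|z^S|^2+|z-z^S|^2)$.

Let $\phi(x)=\cosh(\gamma x)-1$ with $\gamma\ge2C_0+2$. Since $X$ is bounded, Young's inequality gives $\phi'(X)\kappa(X-R)\ge c\,\phi(X)-CR^2$ for some $c>0$. Itô's formula then yields, for a local martingale $N$,
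$$d\phi(X)\ge|z-z^S|^2dt+c\,\phi(X)\,d\Lambda-C\,d\Theta+dN,\qquad d\Theta=(1+|z^S|^2)\,dt+|dV|+R^2d\Lambda.\tag{4.7}$$
After localization, for stopping times $\rho\le\sigma\le T$,
$$\mathbb E\Big[\int_\rho^\sigma|z-z^S|^2dt\,\Big|\,\mathcal F_\rho\Big]\le C+C\,\mathbb E[\Theta_\sigma-\Theta_\rho\,|\,\mathcal F_\rho].\tag{4.8}$$

We use two choices of $S$.

- (a) $S=y'$ is the solution for the same claim and another driver $g'$ satisfying (A). We take $\tilde\xi=\xi^a$ and $dV=g'dt$, so that $d\Theta\le C(1+|z'|^2)\,dt$.
- (b) $S$ comes from a decomposition of $\xi^a$, and $\tilde\xi=S$.

**Step 2: proof of (ii) and (iv).** In case (a), (4.8) shows that $z$ is BMO if $z'$ is. Stopping when $\int_0^\cdot|z'|^2dt$ reaches $n$ shows that $\int_0^T|z|^2dt<\infty$ a.s. on $\{\int_0^T|z'|^2dt<\infty\}$. Apply this to the pair $g,g^0$ in both orders to get (ii).

Under the hypothesis of (iv), Itô's formula for $S^2$ shows that $z^S$ is BMO. Then (4.8) in case (b) gives (C2).

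**Step 3: proof of (iii).** Assume (C3). Itô's formula for $y^2$ gives $\mathbb E\int_0^T|z|^2dt<\infty$. Hence $\mathbb E\int_0^T|g|\,dt<\infty$, and therefore $\mathbb E\int_0^T|\xi^a-y|\,d\Lambda<\infty$. So $S=y$, extended continuously to $T$, gives the required decomposition.

Conversely, take such a decomposition. Then $\mathbb E\int_0^T|z^S|^2dt<\infty$ and $R^2\le C|R|$. By (4.8), $\mathbb E\int_0^T|z|^2dt<\infty$. Tanaka's formula in (4.6) gives
$$d|X|\ge(c|X|-C|R|)\,d\Lambda-|g|\,dt-|dV|+dN,$$
so $\mathbb E\int_0^T|X|\,d\Lambda<\infty$. Since $|h(\xi^a-y)|\le C(|X|+|R|)$, (C3) follows.

Thus (C3) does not depend on $g$. For $g^0$, it implies $\mathbb E\int_0^T|\xi^a-y^0|\,d\Lambda<\infty$, which is equivalent to the condition on $r$. Conversely, that condition and Itô's formula for $r^2$ give $\mathbb E\int_0^T|w|^2dt<\infty$, and hence (C3) for $g^0$.

**Step 4: proof of (i).** In case (a), $e^{-c\Lambda_{\sigma_k}}\phi(X_{\sigma_k})\to0$ boundedly, because either $\Lambda_T=\infty$ or $X_T=0$. So (4.7) gives
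$$\phi(X_t)\le C\,\mathbb E\Big[\int_t^Te^{-c(\Lambda_s-\Lambda_t)}(1+|z'_s|^2)\,ds\,\Big|\,\mathcal F_t\Big].$$
Let $O_t$ be the oscillation of $y'$ on $[t,T)$. For $s\in[t,T)$, both $\phi(y'_s-y'_t)$ and $|\phi'(y'_s-y'_t)|$ are at most $CO_t$. Apply Itô's formula to $s\mapsto e^{-c(\Lambda_s-\Lambda_t)}\phi(y'_s-y'_t)$, with $\gamma$ large. Since $\int_t^Te^{-c(\Lambda_s-\Lambda_t)}d\Lambda_s\le1/c$, we obtain
$$\mathbb E\Big[\int_t^Te^{-c(\Lambda_s-\Lambda_t)}|z'_s|^2ds\,\Big|\,\mathcal F_t\Big]\le C\,\mathbb E[T-t+O_t\,|\,\mathcal F_t].$$
Hence $\phi(X_t)\le C(T-t_0+\mathbb E[O_{t_0}|\mathcal F_t])$ for $t_0\le t<T$. Let $t\uparrow T$ and then $t_0\uparrow T$. We find that $y_t-y'_t\to0$ a.s. on the event where $y'$ converges. Applied to $g,g^0$ in both orders, this proves the first assertion.

If $\xi^b=\xi^a_{T-}$, then for $t\ge t_0$,
$$\big|r_t-\mathbb E[e^{\alpha\xi^b}|\mathcal F_t]\big|\le\mathbb E\Big[\sup_{t_0\le s<T}|e^{\alpha\xi^a_s}-e^{\alpha\xi^b}|\,\Big|\,\mathcal F_t\Big].$$
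The same double limit gives $r_{T-}=e^{\alpha\xi^b}$, and hence (C1). $\square$

**Remark 4.11.** Taking $R=0$ shows that (C1)–(C3) hold for every bounded Itô process $\xi^a$ with bounded drift. So the sign condition of [JMPR, Theorem 4.15] is not needed. For any $\xi^a$ with a limit at $T$, the conjecture becomes true after two changes: the equation is read on each $[0,t]$, $t<T$, with the terminal value attained as a limit, and the BMO property is asked of $z\mathbf 1_{[0,\tau]}$. The next section shows that these changes cannot be avoided.

## 5 Examples

### 5.1 Counterexamples to the conjecture

We keep the setting of Section 4.4. The following statements hold for every $g$ satisfying (A), in particular when $g(t,0,0)\ge0$.

**Proposition 5.1.** *For every intensity with $\Lambda_T=\infty$ a.s., there is a bounded process $\xi^a$, continuous on $[0,T]$, for which (C3) fails.*

*Proof.* Let $\varrho(u)=2+\sin u/(u+2)$. Then $\varrho-\varrho'\ge3/4$, and $\varrho-\varrho'$ tends to $2$ at infinity. Define $\xi^a$ by $e^{\alpha\xi^a_t}=(\varrho-\varrho')(\Lambda_t)$. Then $r_t=\varrho(\Lambda_t)$, so
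$$\int_0^T|r-e^{\alpha\xi^a}|\,d\Lambda=\int_0^\infty|\varrho'(u)|\,du=\infty.$$
Apply Theorem 4.10(iii). $\square$

Now let $\tau$ be uniform on $(0,T)$ and independent of $W$, so that $\lambda_t=1/(T-t)$. Hypotheses (H1) and (H2') hold. Let $\omega$ be a bounded nondecreasing function on $(0,T]$ with $\omega(0+)=0$. Let $\mathcal K_\omega$ be the set of bounded continuous adapted processes $\xi^a$ with $|\xi^a_t-\xi^a_T|\le\omega(T-t)$ for $t<T$.

**Proposition 5.2.**

*(i) Property (C3) holds for all $\xi^a\in\mathcal K_\omega$ if and only if $\int_0^T\omega(s)\,ds/s<\infty$.*

*(ii) Property (C2) holds for all $\xi^a\in\mathcal K_\omega$ if and only if $\int_0^T\omega(s)^2\,ds/s<\infty$. If this integral diverges, there is $\xi^a\in\mathcal K_\omega$ for which $\int_0^T|z_t|^2dt=\infty$ a.s.*

*Thus the conjecture holds throughout $\mathcal K_\omega$ exactly when $\omega$ satisfies the Dini condition in (i).*

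*Proof.* For sufficiency, take $S_t=\mathbb E[\xi^a_T|\mathcal F_t]$. Then $V=0$ and $|R_t|\le\omega(T-t)$, so parts (iii) and (iv) of Theorem 4.10 apply.

For necessity, let $t_n=T(1-2^{-n})$. For $n\ge1$ put
$$\varepsilon_n=\operatorname{sgn}(W^1_{t_n}-W^1_{t_{n-1}}),\qquad a_n=\tfrac12\min\{1,\alpha\,\omega(T2^{-n-1})\}.$$
Let $\varphi_n$ be the tent function of height one supported on $[t_n,t_{n+1}]$. Define
$$e^{\alpha\xi^a_t}=1+\sum_{n\ge1}a_n\varepsilon_n\varphi_n(t).$$
Since $|\log(1+x)|\le2|x|$ for $|x|\le\frac12$, we have $\xi^a\in\mathcal K_\omega$. For $j=1,2$, the series $\sum_na_n^j$ diverges exactly when $\int_0^T\omega(s)^jds/s$ does.

Here $r_t=(T-t)^{-1}\mathbb E[\int_t^Te^{\alpha\xi^a_s}ds\,|\,\mathcal F_t]$ and $\int\varphi_n\,dt=T2^{-n-2}$. Hence $r_{t_n}=1+a_n\varepsilon_n/4$. It follows that
$$\mathbb E\int_{t_n}^{t_{n+1}}|r-e^{\alpha\xi^a}|\,d\Lambda\ge\mathbb E\big|\mathbb E[r_{t_{n+1}}-r_{t_n}|\mathcal F_{t_n}]\big|=\frac{a_n}4.$$
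With Theorem 4.10(iii), this proves (i).

On $[t_{n-1},t_n]$ we have
$$w\cdot dW=a_n\,\frac{T2^{-n-2}}{T-t}\;d\,\mathbb E[\varepsilon_n|\mathcal F_t].$$
By Brownian scaling and independence of increments, $\int_{t_{n-1}}^{t_n}|w|^2dt=a_n^2Q_n$, where the $Q_n$ are i.i.d. and positive. If $\sum_na_n^2=\infty$, then
$$\sum_n\mathbb E[1\wedge a_n^2Q_n]\ge\mathbb E[1\wedge Q_1]\sum_na_n^2=\infty.$$
By independence, $\int_0^T|w|^2dt=\infty$ a.s. Theorem 4.10(ii) completes the proof. $\square$

For instance, take $\omega(s)=(\log(eT/s))^{-1/2}$. The payment constructed above is continuous, yet $y$ has infinite quadratic variation on $[0,T]$. The stochastic integral in the conjectured equation then does not exist. The BSDE (3.2) is nevertheless well posed, because it involves $(y,z)$ only up to $\tau<T$.

### 5.2 Non-uniqueness without immersion

Let $B=\{W^1_T>W^1_{T/2}\}$, and let $\tau_0$ be uniform on $(0,T/2)$ and independent of $W$. Put $\tau=\tau_0+T\mathbf 1_B$. This time has a conditional density, as in [JMPR, Remark 2.1].

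We have $G_t=1-t/T$ on $[0,T/2]$ and $G_t=\mathbb P(B|\mathcal F_t)$ on $[T/2,T]$. Hence $D_T=1/2$ and $\Omega_*=B^c$. Take $\xi=0$ and $g=-\frac\alpha2|z|^2$. For every $a>0$, the formulas
$$e^{\alpha y_t}=1+\frac{(a-1)T}{4(T-t)}\quad(t\le T/2),\qquad e^{\alpha y_t}=1+(a-1)(1-G_t)\quad(t\ge T/2)$$
give a bounded solution of the equation of Theorem 4.9, with $Y_0=\alpha^{-1}\log\frac{3+a}4$.

By Lemma 2.1 and (B1), the information drift of this example is square integrable up to $\tau$ but is not in $\mathrm{BMO}_\tau$. By Theorem 3.2, the BSDE of the unconstrained portfolio problem has no bounded solution.
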